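\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\mut}{\widetilde{\mu}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\Large\bf Representations of reflection algebras\\
via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Molev--Ragoucy classification
of the finite-dimensional irreducible representations of the reflection
algebras $\B(n,l)$. We show by Lagrange interpolation that a certain
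matrix element in a highest weight module is a determinant. In a
finite-dimensional module it vanishes, and a linear relation between the
columns is the Drinfeld polynomial. The proof treats all $n$ and $l$ at
once and uses no classification results for Yangians or twisted Yangians.
\end{abstract}

\section{Introduction}\label{sec:int}

Integrable boundary conditions for a quantum spin chain are governed by
the {\it reflection equation}
\begin{equation}\label{re}
R(u-v)\,B_1(u)\,R(u+v)\,B_2(v)=B_2(v)\,R(u+v)\,B_1(u)\,R(u-v)
\end{equation}
of Cherednik~\cite{c} and Sklyanin~\cite{s}. For the Yang $R$-matrix,
this equation and the condition $B(u)B(-u)=1$ define the {\it reflection
algebras} $\B(n,l)$, also known as twisted Yangians of type AIII. Molev
and Ragoucy~\cite{mr} classified their finite-dimensional irreducible
representations. As in the theorems of Tarasov~\cite{t} and
Drinfeld~\cite{d} for Yangians, the answer is given by polynomials
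$P_1(u),\dots,P_{n-1}(u)$. Here each polynomial has a reflection
symmetry, and for $l>0$ there is one more complex parameter $\ga$.

The hard part of the theorem is to produce the polynomials from a
finite-dimensional module. In \cite{mr} two restriction procedures
reduce this to $n=2$. That case is then transferred to the twisted
Yangians $\Y^{\pm}(2)$, for which Molev~\cite{m} had solved the problem
by proving, in the manner of Tarasov, that suitable tensor products are
irreducible. The proof in \cite{mr} also uses the embedding of $\B(n,l)$
into the Yangian, the Poincar\'e--Birkhoff--Witt theorem and the quantum
comatrix. Lu's extension to superalgebras~\cite{l} follows a similar
strategy. For the Yangian $\Y(\mathfrak{sl}_2)$ there is a direct proof
of necessity by Gradov and Ilin~\cite{gi}, modelled on the argument of
Chari and Pressley~\cite{cp}. It applies raising operators to a vector
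that vanishes for reasons of weight, and computes the result by explicit
commutation identities.

In this paper we also apply raising operators to a vanishing vector, but
we find the result without computing it from the relations. Let $\xi$ be
a highest vector, and let $X$ be the leading coefficient of the entry
$b_{i,i+1}(u)$ of $B(u)$. The scalar $\Phi$ defined by
\[
X^r\,b_{i+1,i}(u_1)\cdots b_{i+1,i}(u_r)\,\xi=\Phi\,\xi
\]
is a nonzero multilinear form in the values of the highest weight at
$u_1,\dots,u_r$. It vanishes on those modules from the easy half of the
theorem which have $\deg P_i<2r$. These zeros force $\Phi$ to be
proportional to an $r\times r$ determinant
(Proposition~\ref{prop:det}), and the vanishing of the determinant is
the required condition on the highest weight (Theorem~\ref{thm:main}).
So the hard half of the theorem follows from the easy half. The same
device with $r=2$ replaces the case analysis used in \cite{mr} to find a
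highest vector (Theorem~\ref{thm:hw}). None of the results listed in the
previous paragraph is used, and the case $n=2$ plays no special role.

Determinants of this kind are familiar from the six-vertex model. The
analog of $\Phi$ for $\Y(\mathfrak{gl}_2)$ is the partial domain wall
partition function of Kostov~\cite{k} and Foda--Wheeler~\cite{fw}. For a
reflecting end see Tsuchiya~\cite{ts} and Foda--Zarembo~\cite{fz}.
Minin, Pronko and Tarasov~\cite{mpt} obtain domain wall determinants as
unique solutions of algebraic equations in the spectral parameters.
Identifying a universal matrix element from its leading term and its
zeros in the highest weight is an idea that goes back to
Shapovalov~\cite{sh}. The construction of modules below is that of
\cite{s} and \cite{mr}, specialized to exterior powers. Our contribution
is the interpolation argument and its use in the classification.

\section{Definitions and preliminaries}\label{sec:def}

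We keep the notation of \cite{mr}. Let $n=k+l$ with $k\geq 1$ and
$l\geq 0$. Put $\ve_i=1$ for $i\leq k$ and $\ve_i=-1$ for $i>k$. The
complex algebra $\B(n,l)$ is generated by the coefficients of the series
\[
b_{ij}(u)=\delta_{ij}\,\ve_i+b_{ij}^{(1)}u^{-1}+b_{ij}^{(2)}u^{-2}+\cdots,
\qquad 1\leq i,j\leq n.
\]
The matrix $B(u)=(b_{ij}(u))$ is subject to the {\it unitary condition}
$B(u)B(-u)=1$ and to \eqref{re}, where $R(u)=1-{\sf P}u^{-1}$ and
${\sf P}$ is the flip of $\C^n\ot\C^n$. Entry by entry, \eqref{re} reads
\begin{equation}\label{rel}
\begin{aligned}
{}[b_{ij}(u),b_{pq}(v)]
&=\frac{1}{u-v}\big(b_{pj}(u)b_{iq}(v)-b_{pj}(v)b_{iq}(u)\big)\\
&+\frac{1}{u+v}\sum_{a=1}^n\big(\delta_{pj}\,b_{ia}(u)b_{aq}(v)
-\delta_{iq}\,b_{pa}(v)b_{aj}(u)\big)\\
&-\frac{\delta_{ij}}{u^2-v^2}\sum_{a=1}^n
\big(b_{pa}(u)b_{aq}(v)-b_{pa}(v)b_{aq}(u)\big).
\end{aligned}
\end{equation}
If $g(u)\in 1+u^{-1}\C[[u^{-1}]]$ and $g(u)g(-u)=1$, then
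$B(u)\mapsto g(u)B(u)$ is an automorphism of $\B(n,l)$.

The coefficient of $u^{-1}$ in the unitary condition shows that
$b_{ij}^{(1)}=0$ when $\ve_i\ne\ve_j$. The coefficient of $u^{-1}$ in
\eqref{rel} gives
\begin{equation}\label{first}
[b_{ij}^{(1)},b_{pq}(v)]=(\ve_i+\ve_j)
\big(\delta_{pj}\,b_{iq}(v)-\delta_{iq}\,b_{pj}(v)\big).
\end{equation}
Hence the elements $h_i=\ve_i\,b_{ii}^{(1)}/2$ commute. A {\it weight}
is a joint eigenvalue $\la=(\la_1,\dots,\la_n)$ of $h_1,\dots,h_n$. By
\eqref{first}, the series $b_{pq}(v)$ has weight $e_p-e_q$, where
$e_1,\dots,e_n$ is the standard basis of $\C^n$. We set
$\al_i=e_i-e_{i+1}$ and write $\la'\leq\la$ if $\la-\la'$ is a
combination of the $\al_i$ with nonnegative integer coefficients. We
call $b_{pq}(v)$ {\it lowering}, {\it diagonal} or {\it raising} if
$p>q$, $p=q$ or $p<q$, respectively.

Given variables $u_1,\dots,u_r$, put $K=\C(u_1,\dots,u_r)$. For any
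vector space $M$, the space
$M[[u_1^{-1},\dots,u_r^{-1}]][u_1,\dots,u_r]$ is torsion-free over
$\C[u_1,\dots,u_r]$, so we may extend its scalars to $K$ without loss.
The {\it degree} of an element of $K$ is the total degree of its
numerator minus that of its denominator, and $\deg 0=-\infty$.

\section{Commutation in $\B(n,l)$}\label{sec:comm}

Here we draw two consequences from \eqref{rel}.

A {\it word} is a product of $r$ series $b_{pq}(u_s)$ in which each of
$u_1,\dots,u_r$ occurs once. It is {\it ordered} if the lowering factors
come first, then the diagonal ones, then the raising ones, and the
subscripts $s$ increase within each group. Let $\overline w$ be the
ordered word with the same factors as $w$.

\begin{lem}\label{lem:order}
Every word $w$ equals $\overline w$ plus a linear combination of ordered
words of the same weight, whose coefficients are elements of $K$ of
negative degree.
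\end{lem}

\begin{proof}
By \eqref{rel}, exchanging two adjacent factors changes a word by a
combination of words of the same weight with coefficients of negative
degree. List the finitely many words of a given weight in a column
${\bf w}$. Then ${\bf w}=\overline{\bf w}+C\,{\bf w}$, where the entries
of the matrix $C$ have negative degree. So $\det(1-C)-1$ has negative
degree. By Cramer's rule $1-C$ is invertible, and the entries of
$(1-C)^{-1}-1$ have negative degree. Now
${\bf w}=(1-C)^{-1}\,\overline{\bf w}$.
\end{proof}

For $1\leq i<n$ put $X_i=b_{i,i+1}^{(1)}$ if $i\ne k$, and
$X_k=b_{k,k+1}^{(2)}$.

\begin{lem}\label{lem:X}
Let $j=i+1$. If $i\ne k$, then
$[X_i,b_{ji}(v)]=2\ve_i\big(b_{ii}(v)-b_{jj}(v)\big)$. If $i=k$, then
\begin{equation}\label{Xk}
\begin{aligned}
{}[X_i,b_{ji}(v)]={}&-2v\big(b_{ii}(v)+b_{jj}(v)\big)
+2\big(b_{ii}(v)-b_{jj}(v)\big)(h_i-h_j)\\
&+2\sum_{a>j}\big(b_{jj}(v)-b_{aa}(v)\big)
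+\sum_{a<i}b_{ia}^{(1)}b_{ai}(v)-\sum_{a>j}b_{aj}^{(1)}b_{ja}(v).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The first formula is a case of \eqref{first}. For $i=k$, the coefficient
of $u^{-2}$ in \eqref{rel} expresses the commutator as
\[
-2v\big(b_{ii}(v)+b_{jj}(v)\big)+b_{jj}^{(1)}b_{ii}(v)-b_{jj}(v)b_{ii}^{(1)}
+\sum_{a\leq i}b_{ia}^{(1)}b_{ai}(v)-\sum_{a\geq j}b_{ja}(v)b_{aj}^{(1)}.
\]
Substitute $b_{ii}^{(1)}=2h_i$ and $b_{jj}^{(1)}=-2h_j$, and move
$b_{aj}^{(1)}$ with $a>j$ to the left by \eqref{first}.
\end{proof}

\section{Representations of $\B(n,l)$}\label{sec:rep}

We first construct a family of finite-dimensional modules. We then use
this family to determine identities that hold in all highest weight
modules, and deduce the classification.

\subsection{Highest weight representations}

A {\it highest vector} is a nonzero vector $\xi$ which is killed by the
raising series and satisfies $b_{ii}(u)\,\xi=\mu_i(u)\,\xi$ for scalar
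series $\mu_i(u)$. A module generated by such a vector is a {\it highest
weight module}, with {\it highest weight}
$\mu(u)=(\mu_1(u),\dots,\mu_n(u))$. We always denote by $\la\in\C^n$ the
weight of $\xi$. The $(n,n)$ entry of the unitary condition, applied to
$\xi$, gives
\begin{equation}\label{mun}
\mu_n(u)\,\mu_n(-u)=1.
\end{equation}

\begin{prop}\label{prop:weights}
A highest weight module $V$ is the direct sum of its weight spaces
$V_{\la'}$ with $\la'\leq\la$, and $V_\la=\C\,\xi$.
\end{prop}

\begin{proof}
Let $U$ be the span of the vectors obtained from $\xi$ by products,
possibly empty, of coefficients of lowering series. If $w$ is an ordered
word, then $w\,\xi=0$ modulo $U$. By Lemma~\ref{lem:order} this holds
for all words. Every monomial in the generators is a coefficient of a
word, so $V=U$.
\end{proof}

In particular, the sum of all proper submodules of $V$ misses $V_\la$
and is proper. Apply this to the universal module generated by a vector
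with the above properties. It follows that all highest weight modules
with highest weight $\mu(u)$, if there are any, have the same unique
irreducible quotient $V(\mu(u))$.

As in \cite{mr}, we use the coordinates
$\mut(u)=(\mut_1(u),\dots,\mut_n(u))$, where
\begin{equation}\label{mut}
\mut_i(u)=(2u-n+i)\,\mu_i(u)+\mu_{i+1}(u)+\cdots+\mu_n(u).
\end{equation}
These series are nonzero, and the change from $\mu(u)$ to $\mut(u)$ is
invertible over $\C(u)$. For $1\leq j<n$ and $\ga\in\C$ put
\[
x_j(u)=u\,(u-n+j-1),\qquad
\rho_j(u)=\begin{cases}1&\text{if } j\ne k,\\[2pt]
\dfrac{\ga-u}{\ga+u-l}&\text{if } j=k.\end{cases}
\]
A polynomial satisfies $P(-u+n-j+1)=P(u)$ if and only if it is a
polynomial in $x_j(u)$.

\subsection{Standard modules and interpolation}

\begin{prop}\label{prop:std}
Let $\ga\in\C$, and for $1\leq j<n$ let $P_j(u)\in\C[x_j(u)]$ be monic
of degree $2d_j$ in $u$. There is a finite-dimensional highest weight
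module such that
\begin{equation}\label{ratio}
\frac{\mut_j(u)}{\mut_{j+1}(u)}=\rho_j(u)\,\frac{P_j(u+1)}{P_j(u)},
\qquad j=1,\dots,n-1,
\end{equation}
and $\la-r\al_j$ is not a weight for $r>d_j$. If $l>0$, it has
$\la_k-\la_{k+1}=l-\ga+d_k$.
\end{prop}

We call the modules constructed in the proof {\it standard}.

\begin{proof}
We use induction on $d_1+\dots+d_{n-1}$. If all $d_j$ are zero, put
$c=l-\ga$ and let $b_{ij}(u)$ act on $\C$ by
$\delta_{ij}(\ve_iu+c)/(u+c)$. The unitary condition is clear. The right
hand side of \eqref{rel}, multiplied by $(u+c)(v+c)$, equals
$\delta_{pj}\delta_{iq}\big(c(\ve_j-\ve_i)+c(\ve_i-\ve_j)\big)=0$, so
this is a module. Here $(u+c)\,\mut_a(u)$ equals $2u(u-\ga)$ for
$a\leq k$ and $2u(c-u)$ for $a>k$. This gives \eqref{ratio}, and
$\la_k-\la_{k+1}=c$ if $l>0$.

Now let $M$ be a module with the stated properties. Fix $j$ and
$c\in\C$, and put $N=n-j+1$. It suffices to construct a module in which
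$P_j(u)$ is multiplied by
\[
\pi(u)=x_j(u)-x_j(c)=(u-c)(u+c-N).
\]
The Lie algebra $\mathfrak{gl}_n$ acts on $L=\Lambda^j\C^n$ by
$E_{ab}=\psi_a\partial_b$, where $\psi_a$ is exterior multiplication by
$e_a$ and $\partial_b$ is the contraction dual to $e_b$. Since
$\sum_a\partial_a\psi_a=N$ on $\Lambda^{j-1}\C^n$, the matrix
$E=(E_{ab})$ satisfies $E^2=NE$. Put $T(u)=1+E/(u-c)$ and define
operators on $L\ot M$ by
\begin{equation}\label{tensor}
B'(u)=T(u)\,B(u)\,T(-u)^{-1}=\frac{(u-c+E)\,B(u)\,(u+c-N+E)}{\pi(u)}.
\end{equation}

Clearly $B'(u)B'(-u)=1$. We check \eqref{re} as in \cite{s}. Write
$R_\pm=R(u\pm v)$, $T_1=T_1(u)$, $T_2=T_2(v)$, $S_1=T_1(-u)^{-1}$ and
$S_2=T_2(-v)^{-1}$. The commutation relations of $\mathfrak{gl}_n$ give
$R_-T_1T_2=T_2T_1R_-$. Changing the variables and using the flip
symmetry of $R(u)$, we also get
\[
S_1R_+T_2=T_2R_+S_1,\qquad S_2R_+T_1=T_1R_+S_2,\qquad
S_2S_1R_-=R_-S_1S_2.
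\]
Hence each side of \eqref{re} for $B'$ is the same side for $B$,
multiplied by $T_2T_1$ on the left and by $S_1S_2$ on the right. So
$L\ot M$ is a $\B(n,l)$-module.

By \eqref{tensor}, $h_a$ acts on it as $E_{aa}\ot1+1\ot h_a$. Let
$\zeta=e_1\wedge\dots\wedge e_j$, of weight $\omega=e_1+\dots+e_j$. All
weights of $L\ot M$ are $\leq\omega+\la$, and the top weight space is
spanned by $\zeta\ot\xi$. Thus $\zeta\ot\xi$ is a highest vector, and we
take the submodule it generates. The assertions on weights follow,
because $\omega-m\al_i$ is a weight of $L$ only for
$0\leq m\leq\delta_{ij}$.

It remains to find the new highest weight $\mu'(u)$. Only the diagonal
entries of $B(u)$ in \eqref{tensor} contribute to it. For $p\ne a$, the
vector $E_{ap}E_{pa}\zeta$ is $\zeta$ if $a\leq j<p$, and zero
otherwise. So $\mu'_a(u)=\mu_a(u)$ for $a>j$, while for $a\leq j$
\[
\pi(u)\,\mu'_a(u)=\pi(u+1)\,\mu_a(u)+\sigma(u),\qquad
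\sigma(u)=\mu_{j+1}(u)+\dots+\mu_n(u).
\]
Since $\pi(u+1)-\pi(u)=2u-n+j$, we obtain for $a\leq j$
\begin{align*}
\pi(u)\,\mut'_a(u)&=\pi(u+1)\big(\mut_a(u)-\sigma(u)\big)
+\big(2u-n+j+\pi(u)\big)\,\sigma(u)\\
&=\pi(u+1)\,\mut_a(u).
\end{align*}
Thus the $j$-th ratio in \eqref{ratio} is multiplied by
$\pi(u+1)/\pi(u)$ and the others do not change.
\end{proof}

By a {\it form} we mean a multilinear form $\Phi(z_1,\dots,z_r)$ with
coefficients in $K$, whose arguments are vectors
$z_s=(z_{s1},\dots,z_{sn})$. It {\it vanishes on} a highest weight
module if $\Phi(\mut(u_1),\dots,\mut(u_r))=0$.

\begin{lem}\label{lem:int}
Fix $\ga$ and $d_1,\dots,d_{n-1}$, and suppose that a form $\Phi$
vanishes on all standard modules with these data. Let the $z_{sa}$ be
nonzero elements of a field $K'\supseteq K$. Suppose that for each $j$
with $d_j<2r-1$ there is $P_j(u)\in K'[x_j(u)]$ of degree at most $2d_j$
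in $u$ such that
\begin{equation}\label{fit}
P_j(u_s)\ne0,\qquad
\frac{z_{sj}}{z_{s,j+1}}=\rho_j(u_s)\,\frac{P_j(u_s+1)}{P_j(u_s)},
\qquad s=1,\dots,r.
\end{equation}
Then $\Phi(z_1,\dots,z_r)=0$.
\end{lem}

\begin{proof}
If $d_j\geq 2r-1$, such a polynomial $P_j(u)$ exists by Lagrange
interpolation, since the $2r$ elements $x_j(u_s)$, $x_j(u_s+1)$ of $K$
are distinct. So we have \eqref{fit} for all $j$.

For arbitrary polynomials $P_j(u)$ in $x_j(u)$ of degrees at most
$2d_j$, define vectors $y_s$ by
\[
y_{sa}=\prod_{j<a}P_j(u_s)\ \prod_{j\geq a}\rho_j(u_s)\,P_j(u_s+1).
\]
Then $\Phi(y_1,\dots,y_r)$ is a polynomial over $K$ in the coefficients
of the $P_j$, homogeneous in each $P_j$. For a standard module,
$\mut(u_s)$ is a nonzero multiple of $y_s$ by \eqref{ratio}. So this
polynomial vanishes whenever the $P_j$ are complex and monic of degrees
$2d_j$, and hence it is identically zero. Finally, \eqref{fit} says that
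each $z_s$ is a multiple of the corresponding $y_s$.
\end{proof}

Our first application is \cite[Theorem~4.1]{mr}.

\begin{thm}\label{thm:hw}
A finite-dimensional irreducible $\B(n,l)$-module $V$ has a highest
vector, and any two highest vectors of $V$ are proportional.
\end{thm}

\begin{proof}
The $h_i$ have a common eigenvector, so $V$ has a maximal weight $\la$.
The space $V_\la$ is killed by the raising series and preserved by the
diagonal ones. We show that the latter commute on it.

An ordered word of weight zero either ends with a raising factor or has
only diagonal factors. By Lemma~\ref{lem:order} with $r=2$, for given
$i,j$ there are $f_{pq}\in K$ such that
\[
[b_{ii}(u_1),b_{jj}(u_2)]\,\eta=\sum_{p,q}f_{pq}\,b_{pp}(u_1)\,b_{qq}(u_2)\,\eta
\]
for every vector $\eta$, in any module, that is killed by the raising
series. If $\eta$ is a highest vector, the left hand side is zero. Thus
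$\sum f_{pq}\,\mu_p(u_1)\,\mu_q(u_2)$, written in the coordinates
\eqref{mut}, is a form that vanishes on all standard modules. By
Lemma~\ref{lem:int} with all $d_j=3$ it is zero, so all $f_{pq}=0$.

A common eigenvector of the diagonal series in $V_\la$ is now a highest
vector. Each highest vector generates $V$, so uniqueness follows from
Proposition~\ref{prop:weights}.
\end{proof}

\subsection{A determinant formula}

Fix $1\leq i<n$ and $r\geq1$. Write $X=X_i$, $F(u)=b_{i+1,i}(u)$,
$x(u)=x_i(u)$ and $\rho(u)=\rho_i(u)$. Consider the form
\[
\Delta(z_1,\dots,z_r)=\det\Big[\,z_{si}\,x(u_s)^{t-1}
-\rho(u_s)\,z_{s,i+1}\,x(u_s+1)^{t-1}\Big]_{s,t=1}^r.
\]

\begin{prop}\label{prop:det}
Let $V$ be any highest weight module. If $i=k$, put
$\theta=\la_k-\la_{k+1}$ and take $\ga=l+r-1-\theta$ in the definition
of $\rho(u)$. Then for some nonzero $c\in K$
\begin{equation}\label{det}
X^rF(u_1)\cdots F(u_r)\,\xi
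=c\,\Delta\big(\mut(u_1),\dots,\mut(u_r)\big)\,\xi.
\end{equation}
\end{prop}

\begin{proof}
Call a quantity {\it universal} if it is the same for all highest weight
modules, or, when $i=k$, for all those with the given $\theta$.

We first show that the left hand side is given by a nonzero universal
form. Since $X\xi=0$,
\begin{equation}\label{leib}
XF(u_1)\cdots F(u_r)\,\xi
=\sum_{s=1}^rF(u_1)\cdots[X,F(u_s)]\cdots F(u_r)\,\xi.
\end{equation}
The $s$-th commutator acts on the space of weight $\la-(r-s)\al_i$. If
$i=k$, then $h_i-h_{i+1}=\theta-2(r-s)$ on this space, and the last two
sums in \eqref{Xk} kill it by Proposition~\ref{prop:weights}. So by
Lemma~\ref{lem:X} the commutator acts as a universal combination of the
$b_{aa}(u_s)$ with polynomial coefficients. Put $\kappa(u)=2\ve_i$ if
$i\ne k$, and $\kappa(u)=-2u$ if $i=k$. These coefficients have degree
at most $\deg\kappa$, and that of $b_{ii}(u_s)$ has leading term
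$\kappa(u_s)$.

Thus \eqref{leib} is a combination of words of weight $-(r-1)\al_i$
applied to $\xi$. An ordered word of this weight without raising factors
consists of $r-1$ factors $F$ and one diagonal factor, because $\al_i$
is a simple root. Lemma~\ref{lem:order} therefore gives
\[
XF(u_1)\cdots F(u_r)\,\xi=\sum_{s=1}^r\sum_{a=1}^n f_{sa}\,\mu_a(u_s)\,
F(u_1)\cdots\widehat{F(u_s)}\cdots F(u_r)\,\xi,
\]
where the hat marks an omitted factor, the $f_{sa}\in K$ are universal,
and $f_{si}$ is $\kappa(u_s)$ plus a term of lower degree. By induction
on $r$, the vector $X^rF(u_1)\cdots F(u_r)\,\xi$ is $\xi$ times a
universal multilinear expression in $\mu(u_1),\dots,\mu(u_r)$. Its
coefficient at $\mu_i(u_1)\cdots\mu_i(u_r)$ is
$r!\,\kappa(u_1)\cdots\kappa(u_r)$ plus a term of lower degree. Hence
\[
X^rF(u_1)\cdots F(u_r)\,\xi=\Phi\big(\mut(u_1),\dots,\mut(u_r)\big)\,\xi
\]
for a universal form $\Phi\ne0$.

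We now identify $\Phi$. Take $d_i=r-1$ and $d_j=2r-1$ for $j\ne i$, and
fix any $\ga$ if $i\ne k$. By Proposition~\ref{prop:std}, the standard
modules with these data have the given $\theta$ when $i=k$, and
$\la-r\al_i$ is not among their weights. So $\Phi$ vanishes on them, and
Lemma~\ref{lem:int} applies.

Let the coordinates of $z_2,\dots,z_r$ be indeterminates, and let $K'$
be the field they generate over $K$. Let $P(u)\in K'[x(u)]$ be the
determinant obtained from $\Delta$ by replacing the first row with
$(1,x(u),\dots,x(u)^{r-1})$. By linearity in the first row,
\begin{equation}\label{rows}
z_{si}\,P(u_s)-\rho(u_s)\,z_{s,i+1}\,P(u_s+1)=
\begin{cases}\Delta&\text{if }s=1,\\ 0&\text{if }s\geq2,\end{cases}
\end{equation}
since for $s\geq2$ two rows coincide. The specialization $z_{si}=0$,
$z_{s,i+1}=1$ for $s\geq 2$ turns $P(u)$ into a nonzero multiple of
$\prod_{s\geq2}\big(x(u)-x(u_s+1)\big)$, by the Vandermonde formula.
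Hence $P(u_1),\dots,P(u_r)$ and $P(u_1+1)$ are all nonzero.

So the equation $\Delta=0$ defines a hyperplane of vectors
$z_1\in(K')^n$, and it is not a coordinate hyperplane. At each of its
points with nonzero coordinates, \eqref{rows} gives condition
\eqref{fit} for $j=i$, and so $\Phi=0$ there. These points are Zariski
dense in the hyperplane, and $\Phi$ is linear in $z_1$. Therefore the
rational function $\Phi/\Delta$ does not depend on $z_1$. The same
argument with the $s$-th row shows that it does not depend on $z_s$.
Thus $\Phi=c\,\Delta$ with $c\in K$, and $c\ne0$ because $\Phi\ne0$.
\end{proof}

\subsection{Classification theorem}

By Theorem~\ref{thm:hw}, it remains to decide which of the modules
$V(\mu(u))$ are finite-dimensional. The answer is
\cite[Theorem~4.6]{mr}.

\begin{thm}\label{thm:main}
An irreducible highest weight $\B(n,l)$-module $V(\mu(u))$ has finite
dimension if and only if there are monic polynomials
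$P_1(u),\dots,P_{n-1}(u)$ with $P_i(-u+n-i+1)=P_i(u)$ such that
\[
\frac{\mut_i(u)}{\mut_{i+1}(u)}=\frac{P_i(u+1)}{P_i(u)}
\qquad\text{for }1\leq i<n,\quad i\ne k,
\]
and, when $l>0$,
\begin{equation}\label{ratiok}
\frac{\mut_k(u)}{\mut_{k+1}(u)}=\frac{P_k(u+1)}{P_k(u)}\cdot
\frac{\ga-u}{\ga+u-l}
\end{equation}
for some $\ga\in\C$ with $P_k(\ga)\ne0$.
\end{thm}

\begin{proof}
Suppose that $V(\mu(u))$ is finite-dimensional. Fix $i$ and choose
$r\geq 1$ such that $\la-r\al_i$ is not a weight. Then the left hand
side of \eqref{det} is zero. Hence $\det[g_t(u_s)]_{s,t=1}^r=0$, where
\[
g_t(u)=\mut_i(u)\,x(u)^{t-1}-\rho(u)\,\mut_{i+1}(u)\,x(u+1)^{t-1}
\in\C((u^{-1})).
\]
The series $g_1,\dots,g_r$ are linearly dependent over $\C$. Otherwise
an invertible linear change would give them distinct leading terms
$u^{m_1},\dots,u^{m_r}$, and the top homogeneous component of the
determinant would be $\det[u_s^{m_t}]\ne0$. Take a nontrivial relation
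$\sum_t c_t\,g_t(u)=0$ and put $P_i(u)=\sum_t c_t\,x(u)^{t-1}$, scaled
to be monic. This polynomial has the required symmetry, and the relation
reads
\[
\mut_i(u)\,P_i(u)=\rho_i(u)\,\mut_{i+1}(u)\,P_i(u+1).
\]
It remains to arrange that $P_k(\ga)\ne0$ when $l>0$. If $P_k(\ga)=0$,
then $P_k(u)$ is divisible in $\C[x_k(u)]$ by
$\pi_\ga(u)=(u-\ga)(u+\ga-l-1)$. Since
\begin{equation}\label{shift}
\frac{\pi_\ga(u+1)}{\pi_\ga(u)}\cdot\frac{\ga-u}{\ga+u-l}
=\frac{(\ga-1)-u}{(\ga-1)+u-l},
\end{equation}
we may replace $(P_k,\ga)$ with $(P_k/\pi_\ga,\ga-1)$. The degree drops,
so after finitely many steps $P_k(\ga)\ne0$.

Conversely, suppose that the conditions hold. By
Proposition~\ref{prop:std} there is a standard module whose highest
weight $\mu^\circ(u)$ has the same ratios \eqref{ratio} as $\mu(u)$. By
\eqref{mun}, the series $g(u)=\mu_n(u)/\mu_n^\circ(u)$ satisfies
$g(u)g(-u)=1$. Twist the standard module by $B(u)\mapsto g(u)B(u)$.
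Since $\mut_n(u)=2u\,\mu_n(u)$ and the ratios determine $\mu(u)$, we
obtain a finite-dimensional highest weight module with highest weight
$\mu(u)$. Its irreducible quotient is $V(\mu(u))$.
\end{proof}

\begin{cor}\label{cor:param}
The isomorphism classes of finite-dimensional irreducible
$\B(n,l)$-modules are parametrized by the following data: a series
$\mu_n(u)\in\ve_n+u^{-1}\C[[u^{-1}]]$ satisfying \eqref{mun}, monic
polynomials $P_i(u)\in\C[x_i(u)]$ for $1\leq i<n$, and, when $l>0$, a
number $\ga$ with $P_k(\ga)\ne0$.
\end{cor}

\begin{proof}
The last paragraph of the previous proof realizes all such data, and the
data determine $\mu(u)$. We must show that $\mu(u)$ determines the data.
A monic polynomial $P(u)$ is determined by $P(u+1)/P(u)$, because a
periodic rational function is constant. This settles $i\ne k$. Let
$(P,\ga)$ and $(P',\ga')$ both satisfy \eqref{ratiok}, with
$P(\ga)P'(\ga')\ne0$ and $\deg P'-\deg P=2d\geq0$. The coefficient of
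$u^{-1}$ gives $\ga'=\ga+d$. Then \eqref{shift} yields
$P'=P\,\pi_{\ga+1}\cdots\pi_{\ga+d}$, and $P'(\ga')\ne0$ forces $d=0$.
\end{proof}

\noindent
{\it Remarks.} (1) The number $\frac12\deg P_i$ is the largest $m$ such
that $\la-m\al_i$ is a weight of $V(\mu(u))$. One inequality comes from
Proposition~\ref{prop:std}, and the other from the bound
$\deg P_i\leq2r-2$ in the proof of Theorem~\ref{thm:main}.

(2) The longer route of \cite{m,mr} gives additional information. It
realizes the irreducible modules for $n=2$ as tensor products, and it
describes all highest weights that occur, including those of
infinite-dimensional modules. These results are not needed for the
classification and are not reproved here.

\end{document}
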